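\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\T}{\mathsf T}
\newcommand{\F}{\mathrm F}

\title{Sharp Bounds for Intersections of Graphs,\\ Oriented Graphs and Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The discrepancy of two graphs of order $n$ measures how far relabelling can move their overlap from its average. We determine the order of its minimum as a function of the densities, for graphs and for oriented graphs, throughout the range $16/n\le p\le q\le1/2$. When $pqn\ge\log(e/p)$ the answer is $p^{3/2}q^{1/2}n^{3/2}\sqrt{\log(e/p)}$. The previous lower bounds were of order $p^2q^2n^{3/2}$ for graphs (Bollob\'as and Scott) and $p^3q^3n^{3/2}$ for oriented graphs (Yang and Zeng).

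We also prove that in every pair of tournaments, or of graphs of moderate density, one member can be replaced by a random one without increasing the expected discrepancy by more than a constant factor. Finally, among any three tournaments, or any three graphs or oriented graphs of moderate density, some two have discrepancy $\Omega(n^{3/2}\sqrt{\log n})$. Hence the minimum discrepancy of an $r$-fold intersection, which has order $n^{3/2}$ for $r=2$, has order $n^{3/2}\sqrt{\log n}$ for every fixed $r\ge3$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $D$ and $H$ be two graphs, or two oriented graphs, on the vertex set $[n]$. For $\pi\in S_n$, let $Z(\pi)$ be the number of edges (arcs) of $D$ that $\pi$ maps to edges (arcs) of $H$. The \emph{discrepancy} of the pair is
\[
\disc(D,H)=\max_{\pi\in S_n}|Z(\pi)-\E Z|,
\]
where $\E Z$ is the average over $S_n$. The \emph{density} of $D$ is $e(D)/\binom n2$. If the densities are $p$ and $q$, then $\E Z=pq\binom n2/\kappa$, where $\kappa=1$ for graphs and $\kappa=2$ for oriented graphs. If $D$ has density $p$, we call $\min\{p,1-p\}$ its \emph{reduced density}.

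Bollob\'as and Scott \cite{BS11} introduced this parameter to extend the work of Erd\H{o}s and Spencer \cite{ES72} and of Erd\H{o}s, Goldberg, Pach and Spencer \cite{EGPS} on a single graph. Random pairs are well understood \cite{BSrandom,MNS}; at constant densities their discrepancy has order $n^{3/2}\sqrt{\log n}$. Versions for hypergraphs are studied in \cite{BS15,LTY}, and for weighted digraphs in \cite{YZ2}. Christoph, Gishboliner and Krivelevich \cite{CGK} treat the related problem of finding an unbalanced copy of a possibly sparse graph in a two-coloured complete graph. For arbitrary pairs, the following bounds are known.

\begin{theorem}[\textbf{Bollob\'as and Scott} \cite{BS11}; \textbf{Yang and Zeng} \cite{YZ}]\label{thm:known}
There is an absolute constant $c>0$ such that two graphs of reduced densities $p,q\ge16/n$ have discrepancy at least $cp^2q^2n^{3/2}$, two oriented graphs of these reduced densities have discrepancy at least $cp^3q^3n^{3/2}$, and two tournaments of order $n\ge2$ have discrepancy at least $cn^{3/2}$.
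\end{theorem}

Both papers prove more, namely a bound on the product of the upward and downward deviations. We consider only the two-sided quantity. The tournament bound is sharp by a theorem of Spencer \cite{Spencer}. For $p=q$, however, the first two bounds fall to a constant when $p$ reaches $n^{-3/8}$ and $n^{-1/4}$, respectively. Yang and Zeng also deduced bounds of order $n^{3/2}$ for intersections of any fixed number of graphs. This leaves two questions. The first is a quantitative form of the question of Bollob\'as and Scott \cite{BS15} on oriented graphs.

\begin{problem}\label{prob:density}
How does the minimum discrepancy of two graphs, or of two oriented graphs, depend on their densities?
\end{problem}

\begin{problem}\label{prob:several}
Is $n^{3/2}$ still the correct order for three or more graphs or tournaments?
\end{problem}

For $16/n\le p\le q\le1/2$, put
\begin{equation}\label{eq:param}
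k=pn,\qquad \mu=pqn,\qquad L=\log(e/p),\qquad
\Psi=\begin{cases}\sqrt{\mu L},&\mu\ge L,\\[1mm] \dfrac{L}{\log(eL/\mu)},&\mu<L,\end{cases}
\end{equation}
and let $\Phi(n,p,q)=k\min\{k,\Psi\}$. In particular,
\[
\Phi(n,p,q)=p^{3/2}q^{1/2}n^{3/2}\sqrt{\log(e/p)}\qquad\text{when } pqn\ge\log(e/p).
\]
In all our results $n$ is sufficiently large. The first one solves Problem~\ref{prob:density}.

\begin{theorem}\label{thm:density}
There are absolute constants $c,C>0$ such that the following hold whenever $16/n\le p\le q\le1/2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Any two graphs, or two oriented graphs, of order $n$ and reduced densities $p$ and $q$ have discrepancy at least $c\,\Phi(n,p,q)$.
\item There are two graphs, and also two oriented graphs, of order $n$ with densities in $[p/2,p]$ and $[q/2,q]$ whose discrepancy is at most $C\,\Phi(n,p,q)$.
\end{enumerate}
\end{theorem}

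For graphs this also settles densities above $1/2$, since complementation preserves discrepancy. For oriented graphs of density close to $1$, part (i) remains valid but need not be sharp.

The pairs in (ii) consist of a structured graph and a random one, and so does Spencer's pair. Our second result shows that, in the dense case, every pair is comparable from below to a pair of this kind. Define
\[
w(D)=\E\disc(D,R),
\]
where $R$ is a uniformly random tournament on $[n]$ if $D$ is a tournament, and a uniformly random graph on $[n]$ if $D$ is a graph.

\begin{theorem}\label{thm:random}
For every $\varepsilon>0$ there is $c>0$ such that, if $D,H$ are two tournaments of order $n$, or two graphs of order $n$ with densities in $[\varepsilon,1-\varepsilon]$, then
\[
\disc(D,H)\ge c\min\{w(D),w(H)\}.
\]
\end{theorem}

The minimum is needed. If $D$ is a typical tournament and $H$ is transitive, then $\disc(D,H)$ has order $n^{3/2}$ \cite{Spencer,dlV}, whereas $w(D)$ has order $n^{3/2}\sqrt{\log n}$.

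We turn to Problem~\ref{prob:several}. Fix $0<\varepsilon\le1/4$. The three \emph{dense classes} are the tournaments, the graphs with density in $[\varepsilon,1-\varepsilon]$, and the oriented graphs with density in $[\varepsilon,1-\varepsilon]$, all on $[n]$.

\begin{theorem}\label{thm:three}
There is $c=c(\varepsilon)>0$ such that among any three members of a dense class, some two have discrepancy at least $cn^{3/2}\sqrt{\log n}$.
\end{theorem}

Relabel $D_1,\ldots,D_r$ separately and count the edges (arcs) common to all of them. Let $\disc_r(D_1,\ldots,D_r)$ be the largest deviation of this number from its average over all relabellings. The answer to Problem~\ref{prob:several} is negative: from three graphs onwards, random families are extremal up to a constant factor.

\begin{theorem}\label{thm:several}
For every fixed $r\ge3$, the minimum of $\disc_r(D_1,\ldots,D_r)$ over members of a dense class is $\Theta_{r,\varepsilon}(n^{3/2}\sqrt{\log n})$.
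\end{theorem}

Our starting point, the use of disjoint transpositions and four-vertex differences, comes from \cite{BS11,BS15,YZ}. Those papers place the vertices uniformly at random. We choose which pairs of vertices to match after seeing their effect. For a single graph, selecting the most biased vertices in this way goes back to Erd\H{o}s and Spencer \cite[Chapter~7]{ESbook}.

Section~\ref{sec:tools} fixes notation and collects probabilistic estimates. Section~\ref{sec:switch} converts discrepancy into a problem about signed matrices, and Section~\ref{sec:four} finds suitable matrices in every graph. Section~\ref{sec:flat} contains the estimates for the dense case. Theorems~\ref{thm:density} and \ref{thm:random} are proved in Section~\ref{sec:main}, and Theorems~\ref{thm:three} and \ref{thm:several} in Section~\ref{sec:several}.

\section{Definitions and probabilistic tools}\label{sec:tools}

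We write $X\gtrsim Y$ if $X\ge cY$ for a constant $c>0$. The constant is absolute in the proof of Theorem~\ref{thm:density}, and may depend on $\varepsilon$ for dense classes. Random signs are independent and uniform unless stated otherwise.

Let $S$ be the adjacency matrix of the underlying graph of $D$. If $D$ is oriented, put $K_{xy}=1$ and $K_{yx}=-1$ for each arc $x\to y$, and $K_{xy}=0$ on the other pairs. If $D$ is a graph, put $K=0$. With $\omega_D(x,y)=(S_{xy},K_{xy})\in\mathbb Z^2$, we have
\begin{equation}\label{eq:Z}
Z(\pi)=\frac1\kappa\sum_{x<y}\langle\omega_D(x,y),\omega_H(\pi x,\pi y)\rangle ,
\end{equation}
and each summand is symmetric in $x$ and $y$. For four distinct vertices, define
\[
\partial_D(x,x';y,y')=\omega_D(x,y)-\omega_D(x',y)-\omega_D(x,y')+\omega_D(x',y').
\]
We denote the two coordinates of a vector by superscripts $S$ and $K$. Both coordinates of $\partial_D$ are integers in $[-4,4]$. Exchanging $(x,x')$ with $(y,y')$ preserves $\partial_D^S$ and negates $\partial_D^K$.

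Let $N=\lfloor n/4\rfloor$. A \emph{frame} of $D$ is a list of $4N$ distinct vertices $x_i,x_i',y_i,y_i'$, $i\in[N]$. We denote it by its $N\times N$ matrix $a=(a^S,a^K)$, where
\[
a_{ij}=\partial_D(x_i,x_i';y_j,y_j').
\]
Exchanging $x_i$ and $x_i'$ negates row $i$, and likewise for columns. Exchanging all the $x$-pairs with the $y$-pairs gives the \emph{transposed frame}, whose matrix is $((a^S)^\T,-(a^K)^\T)$. An \emph{averaged frame} is the expectation of the matrix of a random frame, under any distribution.

We use the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f:pz} By the Paley--Zygmund inequality, a hypergeometric variable of mean $\lambda$ exceeds $\lambda/2$ with probability at least $\lambda/(4\lambda+4)$, and a sum of $m$ random signs is at least $\sqrt m/2$ with probability at least $3/32$.
\item\label{f:ch} (Chernoff--Hoeffding \cite{Hoeffding}.) If $X$ is a sum of independent hypergeometric variables and $\E X\le\nu$, then $\Pr(|X-\E X|\ge t)\le2\exp\bigl(-\tfrac t2\log(1+t/\nu)\bigr)$.
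\item\label{f:sf} (Sudakov--Fernique \cite[Section~7.2]{Vershynin}.) If finite centred Gaussian processes satisfy $\E(X_s-X_t)^2\le\E(Y_s-Y_t)^2$ for all $s,t$, then $\E\max X_t\le\E\max Y_t$.
\item\label{f:bo} (Bonami \cite[Chapter~9]{ODonnell}.) For $f:\{\pm1\}^N\to\mathbb R$ and $0\le\rho\le1$, let $T_\rho$ multiply each Fourier coefficient $\hat f(J)$ by $\rho^{|J|}$. Then $T_\rho$ is an averaging operator, and $\|T_\rho f\|_2\le\|f\|_{1+\rho^2}$.
\end{enumerate}

The next lemma is the source of the function $\Psi$. It uses the notation \eqref{eq:param}, and $h=\min\{k,\Psi\}$.

\begin{lemma}\label{lem:tail}
For every $c>0$ there are $c',C>0$ with the following property. Let $B\subseteq[N]$ and $\ell\le N$ satisfy $\ell,|B|\ge ck$ and $\lambda:=\ell|B|/N\ge c\mu$. Let $\tau:[\ell]\to[N]$ be a uniformly random injection, and let $t_1,\ldots,t_\ell$ be random signs. If $h\ge C$, then
\[
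\Pr\Bigl(\sum_{j:\,\tau j\in B}t_j\ge c'h\Bigr)\ge c'\sqrt p .
\]
\end{lemma}

\begin{proof}[\bf Proof]
The number $M$ of terms in the sum is hypergeometric with mean $\lambda$.

Suppose that $\mu\ge L$. By \ref{f:pz}, $M>\lambda/2$ with probability $\gtrsim1$. In that case put $s=\min\{M,\lceil L/10\rceil\}\gtrsim L$, and divide the terms into $s$ blocks of size at least $M/(2s)$. Apply \ref{f:pz} to each block. With probability at least $(3/32)^s\ge e^{-3s}\gtrsim\sqrt p$, the sum is $\gtrsim\sqrt{Ms}\gtrsim\sqrt{\mu L}\ge h$.

Suppose that $\mu<L$. Put $s=\lfloor\eta h\rfloor$ for a small $\eta=\eta(c)$, and take $C=1/\eta$. Then $1\le s\le\min\{\ell,|B|\}/2$. Expose the values of $\tau$ in $s$ batches of size at least $\ell/(2s)$. While fewer than $s$ values have fallen in $B$, the next does so with conditional probability at least $|B|/(2N)$. Hence
\[
\Pr(M\ge s)\ge(1-e^{-\lambda/(4s)})^s .
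\]
Given $M\ge s$, the sum is at least $s$ with probability at least $2^{-s-1}$. Since $s\le L$, we have $\lambda/s\ge c\mu/L$. So the sum is at least $s$ with probability at least $\frac12\exp(-C_1s\log(eL/\mu))$, where $C_1$ depends only on $c$. Finally, $s\log(eL/\mu)\le\eta L$, and we choose $\eta\le1/(2C_1)$.
\end{proof}

\section{Bounding in terms of pairs of transpositions}\label{sec:switch}

This section shows that two frames may be aligned in any way, with any signs, to give a lower bound on discrepancy.

\begin{lemma}\label{lem:switch}
Let $a,b$ be frames, or averaged frames, of $D,H$. Let $I,J\subseteq[N]$, let $\sigma:I\to[N]$ and $\tau:J\to[N]$ be injections, and let $t_j\in\{\pm1\}$. Then
\begin{align}
\sum_{i\in I}\Bigl|\sum_{j\in J}t_j\langle a_{ij},b_{\sigma i,\tau j}\rangle\Bigr|&\le8\disc(D,H),\label{eq:switch}\\
\sum_{i\in I}\Bigl(\sum_{j\in J}\langle a_{ij},b_{\sigma i,\tau j}\rangle^2\Bigr)^{1/2}&\le12\disc(D,H).\label{eq:khin}
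\end{align}
\end{lemma}

\begin{proof}[\bf Proof]
For \eqref{eq:switch}, it suffices to bound $\sum_{i,j}s_it_j\langle a_{ij},b_{\sigma i,\tau j}\rangle$ for all signs $s_i$. By bilinearity we may assume that $a,b$ are frames. After reordering the frame of $H$, we may also assume that $\sigma,\tau$ are identities and that all signs are $1$.

Let $\pi$ map the frame of $D$ to the frame of $H$, and put $\alpha=\prod_{i\in I}(x_ix_i')$ and $\beta=\prod_{j\in J}(y_jy_j')$. Expand
\[
Z(\pi)-Z(\pi\alpha)-Z(\pi\beta)+Z(\pi\alpha\beta)
\]
using \eqref{eq:Z}. A pair of vertices contributes zero unless one of them is moved by $\alpha$ and the other by $\beta$. The four pairs between $\{x_i,x_i'\}$ and $\{y_j,y_j'\}$ together contribute $\langle a_{ij},b_{ij}\rangle/\kappa$. The displayed expression is at most $4\disc(D,H)$, which proves \eqref{eq:switch}. Averaging over the signs $t_j$ and using Khintchine's inequality $\E|\sum t_jc_j|\ge(\sum c_j^2/2)^{1/2}$ gives \eqref{eq:khin}.
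\end{proof}

In the dense case we obtain $\sigma$ from an approximate fractional matching. Given frames $a,b$, take a uniformly random $\tau\in S_N$ and, independently, random signs $t_j$. Put
\begin{equation}\label{eq:c}
c_{iu}=\sum_{j=1}^Nt_j\langle a_{ij},b_{u,\tau j}\rangle\qquad(i,u\in[N]).
\end{equation}

\begin{lemma}\label{lem:round}
Let $(\xi_{iu})$ be a nonnegative random $N\times N$ matrix, which may depend on $\tau$ and $t$. Suppose that each of its row and column sums either is always at most $1$, or has mean at most $1/4$ and variance at most $n^{-1/100}$. Then
\[
\E\sum_{i,u}\xi_{iu}c_{iu}\le8\disc(D,H)+O(n^{3/2}).
\]
\end{lemma}

\begin{proof}[\bf Proof]
Replace by zero all rows and columns whose sums exceed $1$. The resulting matrix is a convex combination of partial permutation matrices, so it contributes at most $8\disc(D,H)$ by \eqref{eq:switch}.

If a row or column sum $W$ exceeds $1$, then $W\le2(W-\E W)^2$. The deleted terms with $|c_{iu}|\le\sqrt n\log n$ therefore contribute at most $4Nn^{-1/100}\sqrt n\log n$ in expectation. For the other terms, note that $|c_{iu}|=O(n)$ and $\E\xi_{iu}^2\le1$, while Hoeffding's inequality gives $\Pr(|c_{iu}|>\sqrt n\log n)\le e^{-\Omega(\log^2n)}$. By Cauchy--Schwarz, their total expected contribution is $o(1)$.
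\end{proof}

\section{Four-vertex configurations}\label{sec:four}

We next show that a graph has either a large constant block in an averaged frame, or as many nonzero four-vertex differences as its density allows.

\begin{lemma}\label{lem:dichotomy}
Let $D$ have reduced density $p\ge16/n$. Then at least one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $D$ is \emph{split}: there are an integer $\ell\gtrsim pn$, a number $\theta$ with $|\theta|\ge1/5$, and an averaged frame $a$ such that $a_{ij}=(\theta,0)$ for all $i,j\le\ell$.
\item $D$ is \emph{diffuse}: a uniformly random quadruple of distinct vertices has $\partial_D^S\ne0$ with probability $\gtrsim p$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
Let $G$ be the underlying graph of $D$ or its complement, whichever has density $p$. Then $\partial_G^S=\pm\partial_D^S$, with a fixed sign. Let $U$ be the set of vertices of degree at least $0.9n$ in $G$.

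Suppose that $|U|\ge pn/8\ge2$. Put $\ell=\max\{1,\lfloor pn/400\rfloor\}$ and choose $U_0\subseteq U$ of size $2\ell\le n/100$. Take a uniformly random frame subject to $\{x_i,y_i:i\le\ell\}=U_0$. The quadruples $(x_i,x_i';y_j,y_j')$ with $i,j\le\ell$ all have the same distribution. It is invariant under exchanging the two pairs, so $\E\partial_D^K=0$. Since $(x_i',y_j')$ is a uniformly random ordered pair outside $U_0$, independent of $(x_i,y_j)$, we have
\[
\E\partial_G^S\le1-2\cdot0.89+0.52<-1/5 .
\]
Thus $D$ is split.

If $|U|<pn/8$, then at least three quarters of the edges of $G$ avoid $U$. For each such edge $xy$, there are at least $(0.1n-3)^2$ choices of two further vertices $x',y'$ with $x'y,xy'\notin E(G)$. Each has $\partial_G^S(x,x';y,y')\ge1$, so $D$ is diffuse.
\end{proof}

For a frame $a$ of a member of a dense class, let $a^*=a^K$ for tournaments and $a^*=a^S$ otherwise.

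\begin{lemma}\label{lem:full}
Every member of a dense class has a frame with $\|a^*\|_\F^2\gtrsim n^2$.
\end{lemma}

\begin{proof}[\bf Proof]
For densities in $[\varepsilon,1-\varepsilon]$, either case of Lemma~\ref{lem:dichotomy} gives a random frame with $\E\|a^S\|_\F^2\gtrsim n^2$.

In a tournament, $\partial^K(x,x';y,y')$ is the sum of $K$ around the cycle $xyx'y'$. On any four vertices $1,2,3,4$, the sums around the cycles $1234$, $2314$ and $3124$ add up to $2(K_{12}+K_{23}+K_{31})\ne0$; this identity also appears in \cite{YZ2}. Hence at least one third of all quadruples have $\partial^K\ne0$, and we average over a uniformly random frame.
\end{proof}

We call a frame satisfying Lemma~\ref{lem:full} \emph{full}.

\section{Flat frames and discrepancy}\label{sec:flat}

In this section $D$ and $H$ belong to the same dense class. A frame $a$ is \emph{flat} if
\[
\sum_{i,j}s_it_ja^*_{ij}\le n^{19/10}\qquad\text{for all } s,t\in\{\pm1\}^N .
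\]
Flatness and fullness are preserved by transposition. By convexity, the inequality then holds for all $t\in[-1,1]^N$. Taking $t$ to be one quarter of a row of $a^*$, we see that the rows $a_i^*$ of a flat frame satisfy
\begin{equation}\label{eq:orth}
\frac1{N^2}\sum_{i,i'}|\langle a_i^*,a_{i'}^*\rangle|\lesssim n^{9/10}.
\end{equation}

\subsection{Two frames of the same kind}

\begin{lemma}\label{lem:nonflat}
If $D$ and $H$ both have frames that are not flat, then $\disc(D,H)\gtrsim n^{9/5}$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $\bar a,\bar b\in\mathbb Z^2$ be the sums of all entries of the two frames. After negating rows and columns, $\bar a^*,\bar b^*>n^{19/10}$. Transposing $a$ preserves $\bar a^S$ and negates $\bar a^K$, so we may assume that $|\langle\bar a,\bar b\rangle|\ge n^{19/5}$. For uniformly random $\sigma,\tau\in S_N$, the mean of $\sum_{i,j}\langle a_{ij},b_{\sigma i,\tau j}\rangle$ is $\langle\bar a,\bar b\rangle/N^2$. Now apply \eqref{eq:switch}.
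\end{proof}

\begin{lemma}\label{lem:riesz}
If $D$ and $H$ both have full flat frames, then $\disc(D,H)\gtrsim n^{3/2}\sqrt{\log n}$.
\end{lemma}

\begin{proof}[\bf Proof]
Let the frames be $a$ and $b$. Transposing $a$ if necessary, we may assume that the matrix inner products satisfy $\langle a^S,a^K\rangle\langle b^S,b^K\rangle\ge0$. With $\tau,t$ as in \eqref{eq:c}, put
\[
\lambda=\frac1{100}\sqrt{\frac{\log n}{n}},\qquad m_{iu}(j)=a^*_{ij}b^*_{u,\tau j},\qquad
\xi_{iu}=\frac1n\prod_{j=1}^N\bigl(1+\lambda t_jm_{iu}(j)\bigr).
\]
These Riesz products are positive, since $|m_{iu}(j)|\le16$, and $\E_t\xi_{iu}=1/n$. Averaging first over $t$ and then over $\tau$ gives
\begin{align*}
\E\sum_{i,u}\xi_{iu}c_{iu}&=\frac\lambda n\sum_{i,u,j}\E\,m_{iu}(j)\langle a_{ij},b_{u,\tau j}\rangle\\
&=\frac{\lambda}{nN}\Bigl(\|a^*\|_\F^2\|b^*\|_\F^2+\langle a^S,a^K\rangle\langle b^S,b^K\rangle\Bigr)\gtrsim n^{3/2}\sqrt{\log n}.
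\end{align*}

It remains to check the hypotheses of Lemma~\ref{lem:round}. The row sum $W_i=\sum_u\xi_{iu}$ has mean $N/n\le1/4$. Since $\lambda^2|\langle m_{iu},m_{iu'}\rangle|\le256\lambda^2N\le(\log n)/100$, we have
\[
n^2\E_t\xi_{iu}\xi_{iu'}-1\le\exp\bigl(\lambda^2\langle m_{iu},m_{iu'}\rangle\bigr)-1\le n^{1/100}\lambda^2|\langle m_{iu},m_{iu'}\rangle| .
\]
The permutation sum $\langle m_{iu},m_{iu'}\rangle=\sum_j(a^*_{ij})^2b^*_{u,\tau j}b^*_{u',\tau j}$ has bounded terms, and hence variance $O(n)$. Its mean has absolute value at most $16|\langle b_u^*,b_{u'}^*\rangle|$. By \eqref{eq:orth},
\[
\Var W_i\lesssim n^{1/100}\lambda^2(n^{9/10}+\sqrt n)=o(n^{-1/100}).
\]
The same calculation, using \eqref{eq:orth} for $a$, applies to the column sums.
\end{proof}

\subsection{Comparison with a random partner}

In this subsection $D,H$ are graphs or tournaments. Then the coordinate other than $a^*$ vanishes in every frame, and we identify $a$ with the real matrix $a^*$. Let $\Gamma$ be an $n\times N$ matrix of random signs, with rows $\Gamma_1,\ldots,\Gamma_n$, and define
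\[
\Lambda(a)=\E\max_\sigma\sum_{i=1}^N\langle a_i,\Gamma_{\sigma i}\rangle,
\]
where $\sigma$ ranges over injections $[N]\to[n]$. We first bound $w(D)$ by this linear assignment problem. The Gaussian comparison follows the proof of Chevet's inequality \cite{Chevet}, and the last step is Lindeberg's method in the form used by Chatterjee \cite{Chatterjee}.

\begin{lemma}\label{lem:linear}
$D$ has a frame $a$ with $w(D)\lesssim n^{3/2}+\Lambda(a)$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $A=S$ for graphs and $A=K$ for tournaments. Let $\Xi$ be a random symmetric, respectively skew-symmetric, sign matrix with zero diagonal. Consider the seminorm
\[
\|M\|_\circ=\E\max_\pi\Bigl|\sum_{x\ne y}M_{xy}\Xi_{\pi x,\pi y}\Bigr| .
\]
The overlap of $D$ with the random partner encoded by $\Xi$ is a constant plus $\frac14\sum_{x\ne y}A_{xy}\Xi_{\pi x,\pi y}$. Thus $w(D)\le\|A\|_\circ$.

For a frame $a$, let $P$ and $Q$ be the $n\times N$ matrices with columns $e_{x_i}-e_{x_i'}$ and $e_{y_j}-e_{y_j'}$. The $(x,y)$ entry of $PaQ^\T$ is $A_{xy}-A_{x'y}-A_{xy'}+A_{x'y'}$ if $x$ lies in an $x$-pair $\{x,x'\}$ and $y$ lies in a $y$-pair $\{y,y'\}$. Otherwise it is zero. Hence, for a uniformly random frame and $x\ne y$,
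\[
\E(PaQ^\T)_{xy}=\frac{4N^2}{n(n-1)}\bigl(A_{xy}-\alpha_x-\beta_y+O(1/n)\bigr)
\]
for some bounded numbers $\alpha_x,\beta_y$. Each row sum of $\Xi$ has expected absolute value at most $\sqrt n$, so the matrix $(\alpha_x+\beta_y+O(1/n))$ has seminorm $O(n^{3/2})$. By convexity, some frame satisfies
\[
w(D)\lesssim n^{3/2}+\|PaQ^\T\|_\circ .
\]

Fix this matrix $a$, and let $(P,Q)$ range over the pairs arising from all lists of $4N$ distinct vertices. This family is closed under relabelling and under $P\mapsto-P$. Hence the last seminorm is at most $\E\max_{P,Q}\langle PaQ^\T,\Xi\rangle$. By Jensen's inequality, we may replace the signs in $\Xi$ by standard Gaussians at the cost of a factor $\sqrt{\pi/2}$. All the matrices $P,Q$ have operator norm $\sqrt2$, so the increments of the resulting process have variance at most
\[
2\|PaQ^\T-P'aQ'^\T\|_\F^2\le8\|(P-P')a\|_\F^2+8\|(Q-Q')a^\T\|_\F^2 .
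\]
Let $G,G'$ be independent $n\times N$ standard Gaussian matrices, and define $\Lambda_G$ like $\Lambda$, with $G$ in place of $\Gamma$. By \ref{f:sf},
\[
\|PaQ^\T\|_\circ\lesssim\E\max_P\langle Pa,G\rangle+\E\max_Q\langle Qa^\T,G'\rangle\le2\Lambda_G(a)+2\Lambda_G(a^\T).
\]
Up to sign, $a^\T$ is also a frame. So it suffices to show that $\Lambda_G(a)=\Lambda(a)+o(n^{3/2})$ for every frame.

Put $\gamma=n^{-1/3}$. The function $\gamma^{-1}\log\sum_\sigma\exp\bigl(\gamma\sum_i\langle a_i,\Gamma_{\sigma i}\rangle\bigr)$ differs from the maximum defining $\Lambda$ by at most $\gamma^{-1}n\log n$. Its third derivative in any one entry of $\Gamma$ is $O(\gamma^2)$. Replace the entries by Gaussians one at a time. The first two moments agree, so by Taylor's theorem the expectation changes by $O(\gamma^2)$ at each step. The total error is $O(n^{4/3}\log n)$.
\end{proof}

The next lemma shows that the rows of any full flat frame can take the place of the independent rows of $\Gamma$.

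\begin{lemma}\label{lem:transfer}
If $H$ has a full flat frame $b$, then every frame $a$ of $D$ satisfies $\Lambda(a)\lesssim\disc(D,H)+n^{3/2}$.
\end{lemma}

\begin{proof}[\bf Proof]
Choose a maximizing injection $\sigma=\sigma(\Gamma)$ in the definition of $\Lambda(a)$. Let $f_i$ be the density of $\Gamma_{\sigma i}$ with respect to the uniform measure on $\{\pm1\}^N$. The expected number of rows of $\Gamma$ equal to a given vector is $n2^{-N}$. Therefore
\[
f_i\ge0,\qquad\E f_i=1,\qquad\sum_if_i\le n,\qquad\sum_i\E_zf_i(z)\langle a_i,z\rangle=\Lambda(a).
\]
Put $\rho=1/20$ and $F_i=T_\rho f_i$. The first three properties hold for the $F_i$ as well, and the last sum becomes $\rho\Lambda(a)$. Since $|J|^2\le4^{|J|}$ and $f_i\le n$, \ref{f:bo} gives
\begin{equation}\label{eq:hyper}
\sum_J|J|^2\hat F_i(J)^2\le\|T_{2\rho}f_i\|_2^2\le\|f_i\|_{1+4\rho^2}^2\le n^{8\rho^2}=n^{1/50}.
\end{equation}

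Take $\tau,t$ as in \eqref{eq:c}. Independently of them, choose independent signs $\zeta_{uj}$ with $\E\zeta_{uj}=b_{uj}/4$. Define
\[
z^u=(t_j\zeta_{u,\tau j})_{j\in[N]},\qquad\xi_{iu}=F_i(z^u)/n .
\]
Each $z^u$ is uniform on $\{\pm1\}^N$ and independent of $(\tau,\zeta)$. Moreover, $c_{iu}=\sum_ja_{ij}z^u_j\zeta_{u,\tau j}b_{u,\tau j}$ and $\E\zeta_{u,\tau j}b_{u,\tau j}=\|b_u\|^2/(4N)$. Since $b$ is full,
\[
\E\sum_{i,u}\xi_{iu}c_{iu}=\frac{\|b\|_\F^2}{4Nn}\,\rho\Lambda(a)\gtrsim\Lambda(a).
\]

We again check the hypotheses of Lemma~\ref{lem:round}. The column sums of $\xi$ are at most $1$. The row sum $W_i$ has mean $N/n\le1/4$, and averaging over $t$ gives
\[
\Var W_i=\frac1{n^2}\sum_{u,u'}\sum_{J\ne\varnothing}\hat F_i(J)^2\,\E\prod_{j\in J}\zeta_{u,\tau j}\zeta_{u',\tau j}.
\]
Put $r_{uu'}=\langle\zeta_u,\zeta_{u'}\rangle/N$. For fixed $\zeta$, the mean of the product over $\tau$ differs from $r_{uu'}^{|J|}$ by at most $|J|^2/N$, as one sees by comparing sampling with and without replacement. For $u\ne u'$ we have
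\[
\E|r_{uu'}|\le\frac{|\langle b_u,b_{u'}\rangle|}{16N}+\frac1{\sqrt N}.
\]
By \eqref{eq:orth}, the average of $\E|r_{uu'}|$ over all $u,u'$ is $O(n^{-1/10})$. Together with \eqref{eq:hyper}, this gives $\Var W_i\lesssim n^{1/50-1/10}$. Lemma~\ref{lem:round} now completes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:main}

\subsection{The lower bound for all densities}

\begin{proof}[\bf Proof of Theorem~\ref{thm:density}(i)]
Put $h=\min\{k,\Psi\}$. We must show that $\disc(D,H)\gtrsim kh$. If $D$ and $H$ are both split, then aligning their constant blocks in \eqref{eq:switch} gives $\disc(D,H)\gtrsim k^2$, and we are done. Otherwise, name them so that $H$ is diffuse. Let $p_1,p_2$ be the reduced densities of $D,H$, so that $\{p_1,p_2\}=\{p,q\}$.

There are boundedly many possible values of $\partial_H$. Hence there are a vector $v\in\mathbb Z^2$ with $v^S\ne0$ and a frame $b$ of $H$ in which $\gtrsim p_2n^2$ entries equal $v$. We \emph{mark} these entries.

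If $D$ is split, let $a$ be its averaged frame from Lemma~\ref{lem:dichotomy}, and mark the constant $\ell\times\ell$ block. If not, then $D$ is diffuse. Whenever $\partial_D^S\ne0$, at least one of the vectors $(\partial_D^S,\pm\partial_D^K)$ is not orthogonal to $v$, and exchanging the two pairs of the quadruple interchanges these vectors. So $D$ has a frame $a$ with $\gtrsim p_1n^2$ entries not orthogonal to $v$, and we mark those.

In both cases, the inner product of a marked entry of $a$ with a marked entry of $b$ has absolute value at least $1/5$. Let $M_i$ be the number of $j$ for which $a_{ij}$ and $b_{\sigma i,\tau j}$ are both marked. Then \eqref{eq:khin} gives
\begin{equation}\label{eq:marked}
\disc(D,H)\gtrsim\sum_{i\in I}\sqrt{M_i}.
\end{equation}
Each matrix has $\gtrsim k$ marked entries in distinct rows and columns: take the diagonal of the block, or choose them greedily. Aligning them gives $\disc(D,H)\gtrsim k$. We may therefore assume that $h$ exceeds any given constant.

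Put $z=\mu/\sqrt p$. We claim that $\Psi\lesssim1+\sqrt z$. For $\mu\ge L$ this follows from $L\lesssim p^{-1/2}$. For $p^{1/4}\le\mu<L$ we have $\Psi\le L\lesssim p^{-1/8}\le\sqrt z$. For $\mu<p^{1/4}$ we have $\Psi\le4$. Thus we may assume that $z\ge1$ and $h\lesssim\sqrt z$.

Let $\Delta=p_2n/\sqrt p=z/p_1$. Call a row of $b$ \emph{heavy} if it has more than $\Delta$ marked entries, and \emph{light} otherwise.

\medskip\noindent\textbf{Case 1. The heavy rows contain at least half of the marked entries of $b$.}

There are then $\gtrsim p_2n\ge k$ heavy rows. Also, $a$ has $\gtrsim p_1n\ge k$ rows with $\gtrsim p_1n$ marked entries each. Let $\sigma$ match $\gtrsim k$ of these rows to heavy rows, and choose $\tau\in S_N$ uniformly. Each $M_i$ is hypergeometric with mean $\gtrsim p_1\Delta=z\ge1$. By \ref{f:pz}, $\E\sqrt{M_i}\gtrsim\sqrt z$. So \eqref{eq:marked} gives $\disc(D,H)\gtrsim k\sqrt z\gtrsim kh$.

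\medskip\noindent\textbf{Case 2. The light rows contain at least half, and $D$ is not split.}

Choose $\sigma,\tau\in S_N$ uniformly. If row $\sigma i$ is light, then $\sqrt{M_i}\ge M_i/\sqrt\Delta$. The expected sum of $M_i$ over these $i$ is $\gtrsim p_1p_2n^2=\mu n$. Hence
\[
\disc(D,H)\gtrsim\frac{\mu n}{\sqrt\Delta}=n\sqrt{pp_1z}\ge k\sqrt z\gtrsim kh .
\]

\medskip\noindent\textbf{Case 3. The light rows contain at least half, and $D$ is split.}

Now $b$ has $\gtrsim p_2n^2/\Delta=n\sqrt p$ rows with $\gtrsim p_2n$ marked entries each. Choose a random injection $\tau:[\ell]\to[N]$ and random signs $t_j$. For each such row $u$, put
\[
Y_u=\sum_{j\le\ell}t_jb^S_{u,\tau j}.
\]
Apply Lemma~\ref{lem:tail} to the set $B$ of marked positions in row $u$. Given $\tau$, the unmarked terms of $Y_u$ have a symmetric sum, independent of the marked terms. Hence $|Y_u|\gtrsim h$ with probability $\gtrsim\sqrt p$.

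For some outcome, therefore, $\gtrsim pn=k$ rows have $|Y_u|\gtrsim h$. Let $\sigma$ match $\gtrsim k$ rows of the constant block of $a$ to such rows. With $J=[\ell]$, the inner sums in \eqref{eq:switch} equal $\theta Y_{\sigma i}$. Thus $\disc(D,H)\gtrsim kh$, as required.
\end{proof}

\subsection{The construction}

\begin{proof}[\bf Proof of Theorem~\ref{thm:density}(ii)]
Let $D=K_{u,n-u}$, where $u=\lfloor p(n-1)/2\rfloor$. Its density lies in $[p/2,p]$.

Put $g=\lceil1/q\rceil$ and $m=\lceil n/g\rceil$. Take $m$ groups of $g$ vertices, and join every two groups by an independent uniformly random perfect matching. Obtain $H$ by deleting $gm-n<g$ fixed vertices from the last group. All degrees of $H$ are $m-1$ or $m-2$. Since $qn/2\le m-2$ and $m-1\le q(n-1)$, its density lies in $[q/2,q]$.

Let $X$ be a set of $u$ vertices of $H$, with $u_i$ of them in group $i$. Then $e(H[X])$ is a sum of independent hypergeometric variables, and
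\[
\E e(H[X])=\frac{u^2}{2g}-\sum_i\frac{u_i^2}{2g}=\frac{u^2}{2g}+O(k).
\]
This mean is at most $k\mu$. In both ranges of \eqref{eq:param} we have $\Psi\log(1+\Psi/\mu)\gtrsim L$. By \ref{f:ch}, for a large constant $C$, a deviation of $Ck\Psi$ from the mean has probability at most $2e^{-2kL}$. There are at most $(en/k)^k=e^{kL}$ sets $X$, so we can fix $H$ for which no such deviation occurs.

The inequality $\mu\ge16p$ gives $\Psi\ge1/2$, and trivially $e(H[X])\le k^2$. It follows that all the numbers $e(H[X])$ lie in an interval of length $O(\Phi)$, where $\Phi=\Phi(n,p,q)\gtrsim k$. If $\pi$ maps the small part of $D$ onto $X$, then
\[
Z(\pi)=\sum_{x\in X}d_H(x)-2e(H[X]).
\]
The first sum varies by at most $k$, so $\disc(D,H)=O(\Phi)$.

For oriented graphs, direct all edges of $D$ out of its small part. Orient $H$ so that the in-degree and out-degree of each vertex differ by at most one. Then $Z(\pi)=\sum_{x\in X}d_H^+(x)-e(H[X])$, and the same bound follows.
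\end{proof}

\subsection{Replacing one member by a random one}

\begin{proof}[\bf Proof of Theorem~\ref{thm:random}]
Choose full frames of $D$ and $H$ by Lemma~\ref{lem:full}. If neither is flat, then $\disc(D,H)\gtrsim n^{9/5}$ by Lemma~\ref{lem:nonflat}. This suffices, because Hoeffding's inequality and a union bound over $S_n$ give $w(D)\lesssim n^{3/2}\sqrt{\log n}$.

Otherwise we may assume, by symmetry, that the frame of $H$ is flat. Lemmas~\ref{lem:linear} and \ref{lem:transfer} give $w(D)\lesssim\disc(D,H)+n^{3/2}$. By Theorem~\ref{thm:known}, $n^{3/2}\lesssim\disc(D,H)$. Hence $\disc(D,H)\gtrsim w(D)$.
\end{proof}

\section{Intersections of three or more graphs}\label{sec:several}

\begin{proof}[\bf Proof of Theorem~\ref{thm:three}]
Choose a full frame of each of the three members. Either two of the frames are flat, or two are not. Apply Lemma~\ref{lem:riesz} in the first case and Lemma~\ref{lem:nonflat} in the second.
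\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:several}]
By Theorem~\ref{thm:three}, we may assume that $\disc(D_1,D_2)\gtrsim n^{3/2}\sqrt{\log n}$. As in \cite{YZ}, fix the relabellings of $D_1,D_2$ and average over the others. If $D_i$ has density $p_i$, then the average size of the $r$-fold intersection is the overlap of $D_1$ and $D_2$ multiplied by $\prod_{i\ge3}(p_i/\kappa)$. Therefore
\[
\disc_r(D_1,\ldots,D_r)\ge(\varepsilon/2)^{r-2}\disc(D_1,D_2),
\]
which is the lower bound.

For the upper bound, take $D_1,\ldots,D_r$ to be independent uniformly random tournaments, uniformly random graphs, or randomly oriented uniformly random graphs. With high probability they lie in the required class. For fixed relabellings, the size of the intersection is binomial with $\binom n2$ trials, and its mean does not depend on the relabellings. Apply Hoeffding's inequality and a union bound over the $(n!)^r$ choices. With high probability, all these sizes lie within $O(n^{3/2}\sqrt{r\log n})$ of that mean. So does their average, and the upper bound follows.
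\end{proof}

\end{document}
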